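\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\hat P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Random maps driven by arbitrary Markov chains]{Physical measures and quasi-compactness for random maps driven by arbitrary Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37H05, 37C40; Secondary 37A30, 37C30, 60J05}
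\keywords{Markovian random maps, physical measures, mostly contracting random maps, essential spectral radius}

\begin{abstract}
Barrientos, Malicet, Nakamura, Nakano and Toyokawa proved that a mostly contracting random map driven by a finite Markov chain has finitely many physical measures, whose basins cover almost every point, and a quasi-compact Koopman operator. We prove the finitude statement for every ergodic Markov chain on a Polish space, with no mixing or regularity assumption. The same argument extends their finitude theorem for strong Feller systems to every ergodic Markov noise.

We then characterize quasi-compactness. For a mostly contracting map, consider observables that are H\"older in the phase variable, with H\"older norm in a given Banach function space $E$ of the noise variable. If the Koopman operator is bounded for some H\"older exponent in $(0,1)$, then it is quasi-compact for small exponents if and only if the transition operator of the noise is quasi-compact on $E$. Our bound on the essential spectral radius is asymptotically sharp. For $C^1$ maps and countably many states, mostly contraction is also necessary. Finally, we show that the analogous statement for jointly H\"older observables is false.
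\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Polish space, the \emph{state space}, and let $(X,d)$ be a compact metric space, the \emph{phase space}, normalized so that $\operatorname{diam}X\le1$. A \emph{random map} is a Borel map $f:T\times X\to X$. We write $f_t=f(t,\cdot)$ and $\Omega=T^{\mathbb N}$, denote the shift by $\sigma$, and put
\[
f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},\qquad
F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)).
\]

In \cite{BMNNT}, results on the physical measures of the skew-product $F$ are carried over from independent noise to Markov noise by viewing the system as an i.i.d.\ random map of $T\times X$. The enlarged phase space must be compact and the dynamics on it regular, and this restricts the noise. In the mostly contracting case, $T$ has to be finite. Our purpose is to find out what is really needed from the noise. For the finitude of physical measures, ergodicity suffices. For quasi-compactness there is a simple necessary and sufficient condition.

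\subsection{Markov measures}
Let $Q$ be a transition probability on $T$ with a stationary probability $p$, and let $\PP$ be the corresponding shift-invariant Markov measure on $\Omega$. \emph{Our only standing assumption is that $\PP$ is ergodic.} The topology of $T$ enters Theorems \ref{A} and \ref{B} only through the definition of basins. The transition operator of the noise and the \emph{Koopman operator} of $f$ are
\[
Q\psi(t)=\int\psi(u)\,Q(t,du),\qquad
\hP\varphi(t,x)=\int\varphi(u,f_u(x))\,Q(t,du).
\]
As in \cite{Cra91,Mat,BMNNT}, a \emph{Markovian measure} is an $F$-invariant probability of the form $d\bar\mu=\mu_{\omega_0}\,d\PP(\omega)$.

\subsection{Finitude of physical measures}
The \emph{basin} $B(\bar\mu)$ of a probability $\bar\mu$ is the set of $z\in\Omega\times X$ such that $\frac1n\sum_{j<n}\delta_{F^j(z)}\to\bar\mu$ in the weak$^*$ topology. For a bounded Borel function $\phi$, let $B(\bar\mu,\phi)$ be the set where the Birkhoff averages of $\phi$ tend to $\int\phi\,d\bar\mu$. Given a probability $m$ on $X$, put $\bar m=\PP\times m$.

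\begin{defi}[\cite{BMNNT}]
The map $F$ satisfies {\tt(fpm)} with respect to $\bar m$ if there are finitely many ergodic Markovian measures $\bar\mu_i$ whose basins have positive $\bar m$-measure and together have full $\bar m$-measure. It satisfies {\tt(FPM)} if there are finitely many ergodic Markovian measures $\bar\mu_i\ll\bar m$ such that $\bar m(\bigcup_iB(\bar\mu_i,\phi))=1$ for every bounded Borel $\phi$.
\end{defi}

\subsection{{\tt(FPM)} under a fibered strong Feller condition}
Extending \cite{BNNT}, it is shown in \cite[\S1.3]{BMNNT} that {\tt(FPM)} holds if $T$ is compact, $p$ is the only stationary measure of $Q$, almost every $f_t$ is $m$-nonsingular, and some power of $\hP$ is strong Feller on $T\times X$. These assumptions imply those of our first theorem, which asks for continuity in $x$ only.

\begin{mainthm}\label{A}
Assume that $F_*\bar m\ll\bar m$ and that there is $n_0\ge1$ with the following property: for every Borel set $B\subset T\times X$, the function $\hP^{n_0}1_B(t,\cdot)$ is continuous for $p$-a.e.\ $t$. Then $F$ satisfies {\tt(FPM)} with respect to $\bar m$.
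\end{mainthm}

For example, let $X$ be a torus with Haar measure $m$, and let $f_{(\vartheta,v)}(x)=g(\vartheta,x)+v$, where $g$ is continuous, $\vartheta$ moves by an irrational rotation, and the $v$ are i.i.d.\ with a density. Theorem \ref{A} applies with $n_0=2$, by continuity of translations in $L^1$. Here $\hP$ has infinitely many eigenvalues of modulus one. Thus the eventual compactness of $\hP$, which is also obtained in \cite{BMNNT}, does not persist in this generality.

\subsection{{\tt(fpm)} for mostly contracting random maps}
For $g:X\to X$, let $L_rg(x)$ be the Lipschitz constant of $g$ on the open ball $B(x,r)$, and let $Lg(x)=\inf_{r>0}L_rg(x)$. Suppose that
\begin{equation}\label{int}
\int\log^+\Lip(f_t)\,dp(t)<\infty .
\end{equation}
The maximal Lyapunov exponent of a Markovian measure is
\[
\lambda(\bar\mu)=\lim_{n\to\infty}\frac1n\int\log Lf^n_\omega(x)\,d\bar\mu
=\inf_{n\ge1}\frac1n\int\log Lf^n_\omega(x)\,d\bar\mu\in[-\infty,\infty).
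\]
Let $\lambda(f)$ be its supremum over all Markovian measures. The map $f$ is \emph{mostly contracting} if \eqref{int} holds and $\lambda(f)<0$. Such maps are known to satisfy {\tt(fpm)} when $\PP$ is Bernoulli \cite{Mal17,BM24} and when $T$ is finite \cite[\S1.4]{BMNNT}. Neither restriction is needed.

\begin{mainthm}\label{B}
Assume \eqref{int} and that $\lambda(\bar\mu)<0$ for every ergodic Markovian measure. Then $f$ is mostly contracting and has only finitely many ergodic Markovian measures $\bar\mu_1,\dots,\bar\mu_r$. For every $x\in X$ and $\PP$-a.e.\ $\omega$, there are a neighborhood $U$ of $x$ and an index $i$ with $\{\omega\}\times U\subset B(\bar\mu_i)$. In particular, $F$ satisfies {\tt(fpm)} with respect to $\PP\times m$ for every probability $m$ on $X$.
\end{mainthm}

The first corollary was proved in \cite{BMNNT} for finite $T$.

\begin{maincor}\label{C}
Let the $f_t$ be $C^1$ diffeomorphisms of the circle with $\int\|\log|f_t'|\|_\infty\,dp<\infty$. Suppose that no measurable family of probabilities $(\mu_t)$ satisfies $(f_{\omega_0})_*\mu_{\omega_0}=\mu_{\omega_1}$ almost surely. Then the conclusions of Theorem \ref{B} hold.
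\end{maincor}

Since the state space is unrestricted, even the Markov property can be dropped. Any ergodic shift-invariant probability on $T^{\mathbb N}$ extends to $T^{\mathbb Z}$. Call an invariant measure of the skew-product over this two-sided extension \emph{adapted} if its fiber measures depend only on $(\omega_i)_{i\le0}$.

\begin{maincor}\label{D}
Let $\PP$ be any ergodic shift-invariant probability on $\Omega$ whose one-dimensional marginal satisfies \eqref{int}. Suppose that every ergodic adapted measure has negative maximal Lyapunov exponent. Then $F$ has finitely many ergodic invariant measures whose basins together have full $(\PP\times m)$-measure for every probability $m$.
\end{maincor}

\subsection{Quasi-compactness of the Koopman operator}
For a bounded operator $S$, let $\|S\|_\ess$ be its distance to the compact operators, and let $r_\ess(S)=\lim_n\|S^n\|_\ess^{1/n}=\inf_n\|S^n\|_\ess^{1/n}$. An operator is \emph{quasi-compact} if it is bounded and $r_\ess<1$.

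A \emph{Banach function space} is a Banach space $E$ with continuous inclusions $L^\infty(p)\subset E\subset L^1(p)$ and the following two properties.
\begin{itemize}
\item If $\psi\in E$ and $\psi'$ is measurable with $|\psi'|\le|\psi|$, then $\psi'\in E$ and $\|\psi'\|_E\le\|\psi\|_E$.
\item (Fatou property) If $0\le\psi_n\uparrow\psi$ and $\|\psi_n\|_E\le1$, then $\psi\in E$ and $\|\psi\|_E\le1$.
\end{itemize}
Examples are $L^q(p)$ for $1\le q\le\infty$, and the space $L^\infty_V$ with norm $\|\psi/V\|_\infty$, where $V\ge1$ is integrable. Let $[\,\cdot\,]_\alpha$ be the H\"older seminorm on $X$ and $\|g\|_\alpha=\sup|g|+[g]_\alpha$. We denote by $E(C^\alpha)$ the Banach space of Borel functions $\varphi:T\times X\to\mathbb R$ for which
\[
|\varphi|_\alpha(t):=\|\varphi(t,\cdot)\|_\alpha
\]
belongs to $E$, with norm $\|\varphi\|=\|\,|\varphi|_\alpha\|_E$. Functions are identified if their sections agree for $p$-a.e.\ $t$.

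\begin{mainthm}\label{E}
Let $f$ be mostly contracting and let $E$ be a Banach function space. The following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $\hP$ is quasi-compact on $E(C^\alpha)$ for some $\alpha\in(0,1)$;
\item $\hP$ is quasi-compact on $E(C^\alpha)$ for all sufficiently small $\alpha>0$;
\item $Q$ is quasi-compact on $E$, and $\hP$ is bounded on $E(C^\beta)$ for some $\beta\in(0,1)$.
\end{enumerate}
When they hold,
\begin{equation}\label{rate}
\limsup_{\alpha\to0}\frac1\alpha\log r_\ess\big(\hP|_{E(C^\alpha)}\big)\le\lambda(f).
\end{equation}
\end{mainthm}

If $T$ is finite and the states of zero mass are discarded, then $E(C^\alpha)=C^\alpha(T\times X)$ and (iii) is automatic. This recovers the quasi-compactness statement of \cite[\S1.4]{BMNNT}. The theorem also covers Doeblin chains ($E=L^\infty$), chains with an $L^2$ spectral gap, and $V$-geometrically ergodic chains ($E=L^\infty_V$). The boundedness in (iii) holds, for instance, if $\psi\mapsto Q(\max\{1,\Lip f_\cdot\}^\beta\psi)$ is bounded on $E$. For Bernoulli noise and $E=L^\infty$, this sufficient condition is the exponential moment assumed in \cite[Theorem B]{BM24} and in its extension to locally compact phase spaces \cite{BM26}.

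Small H\"older exponents go back to Le Page \cite{LeP82}. Spaces of functions bounded in $t$ and H\"older in $x$ were used for irreducible linear cocycles over uniformly ergodic chains in \cite{Bou88,DK}, and for projective derivative cocycles, modulo functions of the base, in \cite{BNM26}. In those settings each whole fiber is contracted on average, whereas here the contraction is only local.

The next result shows that \eqref{rate} is sharp and that the contraction hypothesis cannot be weakened.

\begin{mainthm}\label{F}
Let $T$ be countable, let $X$ be a closed connected Riemannian manifold, and let the $f_t$ be $C^1$ maps satisfying \eqref{int}. If $\hP$ is bounded on $E(C^\alpha)$, where $0<\alpha<1$, then $r_\ess(\hP|_{E(C^\alpha)})\ge e^{\alpha\lambda(f)}$.

Consequently, $\hP$ is quasi-compact on some $E(C^\alpha)$, $0<\alpha<1$, if and only if $f$ is mostly contracting and {\rm(iii)} holds. In that case $\alpha^{-1}\log r_\ess(\hP|_{E(C^\alpha)})\to\lambda(f)$ as $\alpha\to0$.
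\end{mainthm}

When $T$ is a compact metric space, one might expect a version of Theorem \ref{E} for jointly H\"older functions, assuming that $Q$ has a spectral gap on $C^\alpha(T)$. This fails even for affine contractions.

\begin{mainthm}\label{G}
There are a compact metric space $T$, a transition probability with $Q^2(t,\cdot)=p$ for all $t$, and a Lipschitz function $w:T\to[0,1]$ with the following property. For every $\alpha\in(0,1]$, the operator $Q$ is bounded on $C^\alpha(T)$, and the Koopman operator of $f_t(x)=(x+w(t))/2$ is bounded but not quasi-compact on $C^\alpha(T\times[0,1])$.
\end{mainthm}

\subsection{Organization of the paper}
Section \ref{s2} gives a criterion for finitude and deduces Theorem \ref{A}. Section \ref{s3} establishes local contraction and proves Theorem \ref{B} and its corollaries. Theorem \ref{E} is proved in Section \ref{s4}, and Theorems \ref{F} and \ref{G} in Section \ref{s5}.

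\section{A criterion for finitude: Proof of Theorem \ref{A}}\label{s2}

Let $\PP^t$ be the law of the chain with $\omega_0$ distributed as $Q(t,\cdot)$, so that $\PP=\int\PP^t\,dp(t)$, and let $\EE^t$ be its expectation. Put $\omega_{-1}=t$ and $Z_n=(\omega_{n-1},f^n_\omega(x))$. Then $\hP^n\varphi(t,x)=\EE^t\varphi(Z_n)$. For a bounded Borel function $\phi$ on $\Omega\times X$, write $\hat\phi(t,x)=\EE^t\phi(\cdot,x)$. If $\mathscr F_n$ is generated by $\omega_0,\dots,\omega_{n-1}$, the Markov property reads
\begin{equation}\label{markov}
\EE^t[\phi(F^n(\omega,x))\mid\mathscr F_n]=\hat\phi(Z_n).
\end{equation}
In particular, $h_A(t,x):=\PP^t\{\omega:(\omega,x)\in A\}$ satisfies $\hP h_A=h_{F^{-1}A}$. For a finite measure $\eta$ on $T\times X$, define $\bar\eta$ by $\int\phi\,d\bar\eta=\int\hat\phi\,d\eta$.

Let $\cY$ be the set of probabilities on $T\times X$ with first marginal $p$, and let $\cS=\{\eta\in\cY:\eta\hP=\eta\}$. The next lemma is essentially known \cite{Mat}, \cite[Section 3]{BMNNT}. We include a proof, since we do not assume that $p$ is the only stationary measure.

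\begin{lem}\label{corr}
The map $\eta\mapsto\bar\eta$ is an affine bijection from $\cS$ onto the set of Markovian measures. It sends extreme points to ergodic measures.
\end{lem}

\begin{proof}
For any probability $\eta$, the conditional law of $\sigma\omega$ given $(\omega_0,x)$ under $\bar\eta$ is $\PP^{\omega_0}$. Hence the fiber measures of $\bar\eta$ depend only on $\omega_0$. Moreover $F_*\bar\eta=\overline{\eta\hP}$, and the law of $Z_1$ under $\bar\eta$ is $\eta\hP$. So $\cS$ is mapped injectively into the Markovian measures. Conversely, if $\bar\mu$ is Markovian and $\eta$ is the law of $Z_1$ under $\bar\mu$, then $\bar\eta=F_*\bar\mu=\bar\mu$, and therefore $\eta\in\cS$.

Let $\eta\in\cS$, and let $A=F^{-1}A$ satisfy $0<\bar\eta(A)<1$. Work with the measure $d\PP^t(\omega)\,d\eta(t,x)$. By \eqref{markov} and martingale convergence, $h_A(Z_n)-1_A(\omega,x)\to0$ in $L^1$. By stationarity, the law of this difference does not depend on $n$. Thus $h_A(t,x)=1_A(\omega,x)$ almost surely, and $\bar\eta|_A=\overline{h_A\eta}$. The normalized restriction of $\bar\eta$ to $A$ is $F$-invariant, and its first marginal is $\PP$ because $\PP$ is ergodic. Hence it is Markovian. The same holds for the complement of $A$, so $\eta$ is not extreme.
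\end{proof}

The set $\cY$ is tight and closed, hence compact and metrizable in the weak$^*$ topology. This is our substitute for compactness of $T$. Let $\cC$ be the space of bounded Borel functions on $T\times X$ that are continuous in $x$ for $p$-a.e.\ $t$. Each $\varphi\in\cC$ is a limit in $L^1(p;C(X))$ of bounded continuous functions, so $\eta\mapsto\int\varphi\,d\eta$ is continuous on $\cY$. Consider the condition
\begin{equation}\label{feller}
\text{there is $n_0$ such that $\hP^n\cC\subset\cC$ for all $n\ge n_0$.}
\end{equation}

\begin{lem}\label{KB}
Under \eqref{feller}, the convex set $\cS$ is nonempty and compact. If $\hP^j\varphi\in\cC$ for all $j\ge0$ and $a_n(t)=\max_x\frac1n\sum_{j<n}\hP^j\varphi(t,x)$, then
\[
\limsup_{n\to\infty}\int a_n\,dp\le\max_{\eta\in\cS}\int\varphi\,d\eta .
\]
\end{lem}

\begin{proof}
Suppose that $\eta_n\to\eta$ in $\cY$ and $\eta_n\hP-\eta_n\to0$ in total variation. Testing against $\cC$ gives $\eta\hP^l=\eta$ for $l=n_0$ and $l=n_0+1$, so $\eta\in\cS$. In particular, $\cS$ is closed.

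Choose measurably a point $x_n(t)$, in a countable dense subset of $X$, that attains $a_n(t)$ up to $1/n$. Let $\nu_n\in\cY$ be the law of $(t,x_n(t))$ and put $\eta_n=\frac1n\sum_{j<n}\nu_n\hP^j$. All limit points of $(\eta_n)$ lie in $\cS$, and $\int a_n\,dp\le\int\varphi\,d\eta_n+1/n$.
\end{proof}

Basins of distinct measures are disjoint Borel sets, each equal to its preimage under $F$, and an ergodic measure gives full mass to its basin. Continuity of harmonic functions such as $h_A$ is also the mechanism behind the i.i.d.\ results of \cite[Section 4]{Mal17}.

\begin{prop}\label{crit}
Assume \eqref{feller} and that $h_A\in\cC$ whenever $A$ is a countable union of basins. Then there are only finitely many ergodic Markovian measures $\bar\mu_1,\dots,\bar\mu_r$. Moreover, if a Borel set $A=F^{-1}A$ satisfies $h_A\in\cC$ and $\bar\mu_i(A)=1$ for all $i$, then $h_A(t,\cdot)\equiv1$ for $p$-a.e.\ $t$.
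\end{prop}

\begin{proof}
Suppose that $\bar\eta_1,\bar\eta_2,\dots$ are distinct and ergodic, with $\eta_i\in\cS$. The sets $A_j=\bigcup_{i\ge j}B(\bar\eta_i)$ decrease to the empty set, so $h_{A_j}\downarrow0$ everywhere. By Dini's theorem the convergence is uniform in $x$ for almost every $t$. This leads to the contradiction
\[
1=\bar\eta_j(A_j)=\int h_{A_j}\,d\eta_j\le\int\max_xh_{A_j}(t,x)\,dp(t)\longrightarrow0 .
\]
For the second assertion put $\varphi=1-h_A$. By Lemma \ref{corr} and the Krein--Milman theorem, $\int\varphi\,d\eta=0$ for all $\eta\in\cS$. Since $\hP\varphi=\varphi\ge0$, Lemma \ref{KB} gives $\int\max_x\varphi(t,x)\,dp=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By uniform approximation with simple functions, $\hP^{n_0}$ maps every bounded Borel function into $\cC$. Thus \eqref{feller} holds, and $h_A=\hP^{n_0}h_A\in\cC$ whenever $A=F^{-1}A$. Let $\bar\mu_i=\bar\eta_i$ be the finitely many measures of Proposition \ref{crit}. Given a bounded Borel $\phi$, that proposition applies to $A=\bigcup_i\big(B(\bar\mu_i)\cap B(\bar\mu_i,\phi)\big)$ and gives $\bar m(A)=\int h_A\,dp\,dm=1$. We may discard the indices with $\bar m(B(\bar\mu_i))=0$. It remains to prove that $\bar\mu_i\ll\bar m$ for the others.

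Let $X_0$ be the topological support of $m$. By nonsingularity, $\bar m$-almost every orbit stays in the closed set $\Omega\times X_0$. Hence $\bar\mu_i(\Omega\times X_0)=1$, that is, $\eta_i(T\times X_0)=1$. If $\bar m(N)=0$, then $g=\hP^{n_0}h_N\in\cC$ satisfies $\int g\,dp\,dm=\bar m(F^{-n_0}N)=0$. So $g(t,\cdot)$ vanishes on $X_0$ for almost every $t$, and $\bar\mu_i(N)=\int g\,d\eta_i=0$.
\end{proof}

\section{Local contraction: Proof of Theorem \ref{B} and Corollaries \ref{C} and \ref{D}}\label{s3}

From now on we assume \eqref{int}. After changing $f_t$ for a null set of $t$, every $f_t$ is Lipschitz. Then $\hP\cC\subset\cC$, so \eqref{feller} holds. Put
\[
\ell(t)=\log^+\Lip(f_t),\qquad D_n(\omega;x,y)=\frac{d(f^n_\omega(x),f^n_\omega(y))}{d(x,y)}\quad(x\ne y).
\]
The first lemma adapts the martingale argument of Breiman \cite{Bre60} and Furstenberg--Kifer \cite{FK83}.

\begin{lem}\label{path}
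Let $\phi(\omega,x)$ be a Borel function of $(\omega_0,\dots,\omega_{N-1},x)$ that is continuous in $x$, with $\Phi=\sup_x|\phi(\cdot,x)|\in L^1(\PP)$. Then $\eta\mapsto\int\phi\,d\bar\eta$ is continuous on $\cS$. For $p$-a.e.\ $t$ and every $x$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\phi(F^j(\omega,x))\le\max_{\eta\in\cS}\int\phi\,d\bar\eta\qquad\PP^t\text{-almost surely.}
\]
\end{lem}

\begin{proof}
Truncation at $\pm M$ changes $\phi$ by at most $(\Phi-M)^+$. By Birkhoff's theorem for $\sigma$, we may therefore assume that $\phi$ is bounded. Then $\hat\phi\in\cC$, which gives the continuity.

Fix any $(t,x)$. If the variables $Y_j$ are uniformly bounded and $\mathscr F_{j+l}$-measurable for a fixed $l\geq1$, then $\frac1n\sum_{j<n}(Y_j-\EE^t[Y_j\mid\mathscr F_j])\to0$ almost surely. Indeed, the terms in each residue class modulo $l$ are bounded martingale differences. Apply this to $Y_j=\phi(F^j(\omega,x))$ and to $Y_j=\hat\phi(Z_{j+i})$ for $i<M$. The upper limit in the statement then equals
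\[
\limsup_n\frac1n\sum_{j<n}\frac1M\sum_{i<M}\hP^i\hat\phi(Z_j)\le\limsup_n\frac1n\sum_{j<n}a_M(\omega_{j-1}),
\]
where $a_M$ is associated with $\hat\phi$ as in Lemma \ref{KB}. For $t$ outside a null set that does not depend on $x$, the right side is $\int a_M\,dp$ for all $M$, $\PP^t$-almost surely. Let $M\to\infty$ and use Lemma \ref{KB}.
\end{proof}

Given $\gamma<0$, define
\[
G_k=\{(\omega,x):L_{1/k}f^n_\omega(x)\le ke^{\gamma n}\text{ for all }n\ge0\},\qquad
b_k(t)=\sup_x\big(1-h_{G_k}(t,x)\big).
\]
The sets $G_k$ increase with $k$. Their $\omega$-sections are closed, because $L_rg$ is lower semicontinuous. By Fatou's lemma, the supremum defining $b_k$ can be taken over a countable dense set, so $b_k$ is measurable. The next result extends the local contraction theorem \cite[Theorem A]{BM24} to Markov noise.

\begin{prop}\label{LC}
The supremum $\lambda(f)$ is attained by an ergodic Markovian measure. If $\lambda(f)<\gamma<0$, then $b_k(t)\downarrow0$ for $p$-a.e.\ $t$.
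\end{prop}

\begin{proof}
For $N,k\ge1$ put
\[
\phi_{N,k}(\omega,x)=\frac1N\max\Big\{-k,\ \sup_{y\ne z}\Big[\log D_N(\omega;y,z)-\big(k\max\{d(x,y),d(x,z)\}-1\big)^+\Big]\Big\}.
\]
This function is Lipschitz in $x$ and lies between $-k/N$ and $\frac1N\sum_{j<N}\ell(\omega_j)$, so Lemma \ref{path} applies to it. Also $N\phi_{N,k}\ge\log L_{1/k}f^N_\omega(x)$, and $N\phi_{N,k}\downarrow\log Lf^N_\omega(x)$ as $k\to\infty$. Hence the affine function $\lambda(\bar\eta)=\inf_{N,k}\int\phi_{N,k}\,d\bar\eta$ is upper semicontinuous on $\cS$. Its maximizers form a nonempty compact face, which contains an extreme point of $\cS$. Lemma \ref{corr} gives the first assertion.

Let $\lambda(f)<\gamma<0$. The open sets $O_{N,k}=\{\eta\in\cS:\int\phi_{N,k}\,d\bar\eta<\gamma\}$ increase with $k$. By subadditivity, their unions $O_N$ increase along $N=2^j$, and these cover $\cS$. By compactness, $O_{N,k_0}=\cS$ for some $N$ and $k_0$. Write $\phi=\phi_{N,k_0}$ and $\rho=1/k_0$. By Lemma \ref{path} and \eqref{int}, for almost every $t$ and every $x$, we have $\PP^t$-almost surely
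\begin{equation}\label{good}
\limsup_n\frac1n\sum_{j<n}\phi(F^j(\omega,x))<\gamma,\qquad \ell(\omega_n)=o(n).
\end{equation}

Fix $(\omega,x)$ satisfying \eqref{good}. Let $n\ge N$, and let $U$ be a set with $f^j_\omega(U)\subset B(f^j_\omega(x),\rho)$ for $0\le j<n$. For each residue $i$ modulo $N$, split $f^n_\omega$ into the blocks of length $N$ that start at the times $j\equiv i$, $0\le j\le n-N$, and two shorter end pieces. Averaging the resulting estimates over $i$ gives
\[
\log\Lip(f^n_\omega|_U)\le\sum_{j=0}^{n-N}\phi(F^j(\omega,x))+\sum_{j<N}\big(\ell(\omega_j)+\ell(\omega_{n-1-j})\big).
\]
By \eqref{good}, $\Lip(f^n_\omega|_U)\le Ce^{\gamma n}$ for some $C\ge1$ independent of $n$ and $U$. Enlarge $C$ so that this also holds for $n<N$. For $U=B(x,\rho/C)$, the estimate at time $n$ implies the inclusion at time $n$. By induction, both hold for all $n$. Hence $(\omega,x)\in\bigcup_kG_k$.

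Thus, for almost every $t$, we have $h_{G_k}(t,x)\uparrow1$ for every $x$. If $d(x,y)<1/(2k)$, then $h_{G_{2k}}(t,y)\ge h_{G_k}(t,x)$. Since $X$ is compact, the convergence is uniform in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{LC}, $\lambda(f)<0$. Fix $\gamma\in(\lambda(f),0)$. If $(\omega,x)\in G_k$ and $d(x,y)<1/k$, the orbits of $(\omega,x)$ and $(\omega,y)$ are asymptotic, so the two points belong to the same basins. Therefore, if $A$ is a countable union of basins,
\[
|h_A(t,x)-h_A(t,y)|\le b_k(t)\qquad\text{whenever }d(x,y)<1/k .
\]
Hence $h_A\in\cC$. By Proposition \ref{crit}, there are finitely many ergodic Markovian measures, and for every $x$ and $\PP$-a.e.\ $\omega$ the point $(\omega,x)$ lies in one of their basins. Almost surely it also lies in some $G_k$, and we take $U=B(x,1/k)$. Property {\tt(fpm)} follows from Fubini's theorem after discarding the basins of zero $\bar m$-measure.
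\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The invariance principle \cite[Theorem 6.1]{BMNNT}, which rests on \cite[Theorem F]{Mal17}, holds for any standard Borel state space. It states that an ergodic Markovian measure $d\bar\mu=\mu_{\omega_0}\,d\PP$ of such a random map satisfies either $\lambda(\bar\mu)<0$ or $(f_{\omega_0})_*\mu_{\omega_0}=\mu_{\omega_1}$ almost surely. The second case is excluded, so Theorem \ref{B} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The pasts $\tau_n=(\omega_{n+i})_{i\le0}$ form a stationary Markov chain on a Polish space. The map $\omega\mapsto(\tau_n)_{n\ge0}$ is an isomorphism from the two-sided shift onto this Markov shift, which is therefore ergodic. Let each past act on $X$ through its last symbol. The Markovian measures of this random map correspond to the adapted measures, so Theorem \ref{B} applies to it. Reading off the last symbols is a continuous semiconjugacy to $F$. It maps ergodic measures to ergodic measures and basins into basins.
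\end{proof}

\section{Quasi-compactness: Proof of Theorem \ref{E}}\label{s4}

Clearly (ii) implies (i). Let $\iota:E\to E(C^\alpha)$ be the inclusion as functions independent of $x$, and let $\pi\varphi=\varphi(\cdot,x_0)$ for a fixed $x_0\in X$. Then $Q^n=\pi\hP^n\iota$, so (i) implies (iii).

We now assume (iii) and prove \eqref{rate}, which gives (ii). Throughout, $0<\alpha\le\beta/2$, and $C$ denotes constants that depend only on $Q$, $p$, $f$, $E$ and $\beta$. The contraction provided by Proposition \ref{LC} is not uniform in $t$. We will therefore approximate a power of $\hP$ by a finite-rank operator in a norm that averages over $t$, and then use the quasi-compactness of $Q$ to pass to the operator norm.

\subsection{The noise}

\begin{lem}\label{noise}
There is $\theta\in[\frac12,1)$ such that $Q^n=K_n+R_n$ on $E$, where $K_n$ has finite rank, $\|K_n\psi\|_\infty\le C\|\psi\|_1$, and $\|R_n\|_{E\to E}\le C\theta^n$.
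\end{lem}

\begin{proof}
Complexify $E$. The spectral subspace of $Q$ for $\{|z|\ge1\}$ is finite-dimensional, and $Q$ does not increase the $L^1$ norm. So the corresponding eigenvalues $\zeta$ have modulus one and are semisimple. Let $\Pi_\zeta$ be their projections and put $K_n=\sum_\zeta\zeta^n\Pi_\zeta$. This operator is real, and $Q^n-K_n$ decays exponentially.

Since $\Pi_\zeta=\lim_n\frac1n\sum_{j<n}\zeta^{-j}Q^j$, the function $u=\Pi_\zeta\psi$ satisfies $\|u\|_1\le\|\psi\|_1$. From $Qu=\zeta u$ we get $|u|\le Q|u|$, with equality because the integrals agree. By ergodicity $|u|$ is constant, so $\|u\|_\infty\le\|\psi\|_1$.
\end{proof}

The next lemma belongs to the theory of dominated operators; compare \cite{Mar93}. Its proof is a van der Corput argument.

\begin{lem}\label{dom}
Let $S\psi(t)=\EE^t[\xi\,\psi(\omega_{l-1})]$, where $l\ge1$ and $\xi:\Omega\to[0,1]$ is Borel. There is a bounded finite-rank operator $V$ on $E$ with $\|S-V\|_{L^\infty\to L^1}\le C\theta^{l/2}$.
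\end{lem}

\begin{proof}
Let $\mathsf E_j$ be the conditional expectations on an increasing sequence of finite algebras generating the Borel sets of $T$, and put $\Delta_j=I-\mathsf E_j$. Since $|S\psi|\le Q^l|\psi|$, the finite-rank operator $S-\Delta_jS\Delta_j=\mathsf E_jS+\Delta_jS\mathsf E_j$ is bounded on $E$. It suffices to show that $\kappa:=\limsup_j\|\Delta_jS\Delta_j\|_{L^\infty\to L^1}\le C\theta^{l/2}$.

Along a subsequence, there are $g_j,h_j$ in the range of $\Delta_j$, bounded by $2$, with $\int h_jSg_j\,dp\to\kappa$. Note that $g_j\to0$ weakly in $L^2(p)$. Consider $Y_j=h_j(t)g_j(\omega_{l-1})$ under the measure $d\PP^t\,dp(t)$, with expectation $\EE$. We may assume that $Y_j\to Y$ weakly in $L^2$. We have
\[
\EE[Y_iY_j]=\int h_ih_j\,(K_l+R_l)(g_ig_j)\,dp .
\]
For fixed $i$, $g_ig_j\to0$ weakly as $j\to\infty$. As $K_l$ has finite rank and is bounded for the $L^1$ norm, $K_l(g_ig_j)\to0$ in $L^1$. Hence $\EE[Y_iY]\le C\theta^l$, and letting $i\to\infty$ gives $\EE[Y^2]\le C\theta^l$. Therefore $\kappa=\EE[\xi Y]\le C\theta^{l/2}$.
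\end{proof}

\subsection{Truncating the expansion}
The following interpolation estimate takes the place of a moment condition on $\Lip(f_t)$.

\begin{lem}\label{trunc}
There is $c>0$, independent of $\alpha$, with the following property. For $\varphi\in E(C^\alpha)$ and $n\ge1$, there is $u\geq0$ with $\|u\|_E\le C2^{-n}\|\varphi\|$ such that, for almost every $t$ and all $x\ne y$,
\[
\frac{|\hP^n\varphi(t,x)-\hP^n\varphi(t,y)|}{d(x,y)^\alpha}
\le4\,\EE^t\big[\min\{D_n(\omega;x,y),e^{cn}\}^\alpha\,|\varphi|_\alpha(\omega_{n-1})\big]+u(t).
\]
\end{lem}

\begin{proof}
Let $M\ge1$ be the norm of $\hP$ on $E(C^\beta)$, and define $c$ by $e^{c\beta/2}=2M$. Put $\psi=|\varphi|_\alpha$, $\varphi_0(t,x)=\min_y\varphi(t,y)$, and
\[
\varphi_j(t,x)=\min_y\{\varphi(t,y)+2^{j(1-\alpha)}\psi(t)d(x,y)\}\qquad(j\ge1).
\]
For all $j\ge0$ we have $0\le\varphi-\varphi_j\le2^{-j\alpha}\psi$ and $\Lip\varphi_j(t,\cdot)\le2^{j(1-\alpha)}\psi(t)$. Consequently
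\begin{equation}\label{high}
|(\varphi-\varphi_j)(t,x)-(\varphi-\varphi_j)(t,y)|\le2\psi(t)\min\{d(x,y),2^{-j}\}^\alpha .
\end{equation}

The functions $g_j=2^{-j(\beta-\alpha)}(\varphi_j-\varphi_{j-1})$ satisfy $|g_j|\le2^{1-j\beta}\psi$ and $\Lip g_j(t,\cdot)\le2^{1+j(1-\beta)}\psi(t)$. Since $0<\beta<1$, we have $\sum_j2^{-j\beta}\min\{1,2^j\rho\}\le C\rho^\beta$ for $\rho>0$. So every finite sum $g_\varepsilon=\sum_{j=1}^N\varepsilon_jg_j$ with signs $\varepsilon_j=\pm1$ satisfies $|g_\varepsilon|_\beta\le C\psi$. As $g_j$ is the average of $\varepsilon_jg_\varepsilon$ over all choices of signs,
\[
\max_{j\le N}|\hP^ng_j|_\beta\le2^{-N}\sum_\varepsilon|\hP^ng_\varepsilon|_\beta .
\]
By the Fatou property, $W=\sup_j|\hP^ng_j|_\beta$ satisfies $\|W\|_E\le CM^n\|\varphi\|$.

Let $\rho=d(x,y)$, and let $i\ge0$ be the least integer with $2^{-i}<2e^{cn}\rho$. Write $\varphi=(\varphi-\varphi_i)+\varphi_i$. By \eqref{high}, the contribution of $\varphi-\varphi_i$ is at most the first term in the statement. If $i=0$, then $\hP^n\varphi_i$ does not depend on $x$. If $i\ge1$, then $2^i\rho\le e^{-cn}$, and the contribution of $\varphi_i$ is at most
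\[
\sum_{j=1}^i(2^j\rho)^{\beta-\alpha}W(t)\le Ce^{-cn\beta/2}W(t)=C(2M)^{-n}W(t)=:u(t).\qedhere
\]
\end{proof}

Lemma \ref{trunc} gives $|\hP^n\varphi|_\alpha\le5e^{c\alpha n}Q^n|\varphi|_\alpha+u$. Together with Lemma \ref{noise}, this yields a function $v\ge0$ such that
\begin{equation}\label{split}
|\hP^n\varphi|_\alpha\le Ce^{c\alpha n}\Big(\int|\varphi|_\alpha\,dp+v\Big),\qquad\|v\|_E\le C\theta^n\|\varphi\| .
\end{equation}
In particular $\|\hP^n\|\le Ce^{c\alpha n}$ on $E(C^\alpha)$. For a bounded operator $S$ on this space, define the averaged norm
\[
\|S\|_*=\sup\Big\{\int|S\varphi|_\alpha\,dp:\ |\varphi|_\alpha\le1\text{ a.e.}\Big\}.
\]

\begin{lem}\label{sand}
If $a\ge1$ is an integer with $a\alpha\le1$, then $\|\hP^aS\hP^a\|\le C(\|S\|_*+\theta^a\|S\|)$.
\end{lem}

\begin{proof}
Let $\|\varphi\|\le1$. By \eqref{split}, $|\hP^a\varphi|_\alpha\le C(1+v)$ with $\|v\|_E\le C\theta^a$. Write $\hP^a\varphi=\varphi'+\varphi''$, where $\varphi'=(1+v)^{-1}\hP^a\varphi$. Then $|\varphi'|_\alpha\le C$ and $\|\varphi''\|\le C\theta^a$. Hence $\|\hP^aS\varphi''\|\le C\theta^a\|S\|$. By \eqref{split} again,
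\[
\|\hP^aS\varphi'\|\le C\int|S\varphi'|_\alpha\,dp+C\theta^a\|S\varphi'\|\le C(\|S\|_*+\theta^a\|S\|).\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{rate}}
Fix $\gamma\in(\lambda(f),0)$ and $s>0$, and put $n=\lfloor s/\alpha\rfloor$. We will choose integers $k$, $l$ and $a$, in this order and independently of $\alpha$, and then let $\alpha\to0$.

\smallskip\noindent\emph{Step 1: discretization of $X$.}
By Proposition \ref{LC}, we can choose $k$ with $e^{cs}\int b_k\,dp\le e^{\gamma s}$. Let $\delta=1/(2k)$. Take points $x_1,\dots,x_N$ and a Lipschitz partition of unity $(\chi_i)$ with $\chi_i=0$ outside $B(x_i,\delta)$. For some $\Lambda\geq1$ we have $\sum_i|\chi_i(x)-\chi_i(y)|\le2\min\{1,\Lambda d(x,y)\}$. We take $\alpha$ so small that $\Lambda^\alpha\le2$. Then
\begin{equation}\label{pu}
\sum_i|\chi_i(x)-\chi_i(y)|\le4d(x,y)^\alpha,\qquad\Big\|\sum_iz_i\chi_i\Big\|_\alpha\le5\max_i|z_i|\quad(z_i\in\mathbb R).
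\end{equation}
Put $Jg=\sum_ig(x_i)\chi_i$, and let $[g]_{\alpha,k}$ be the H\"older seminorm over pairs at distance less than $1/k$. We claim that
\begin{equation}\label{interp}
\|g-Jg\|_\alpha\le6[g]_{\alpha,k}.
\end{equation}
Indeed, $|g-Jg|\le\delta^\alpha[g]_{\alpha,k}$, which controls the supremum and the pairs with $d(x,y)\ge\delta$. If $d(x,y)<\delta$, only points $x_i$ at distance less than $1/k$ from $x$ contribute to
\[
Jg(x)-Jg(y)=\sum_i(\chi_i(x)-\chi_i(y))(g(x_i)-g(x)).
\]
So this difference is at most $4d(x,y)^\alpha[g]_{\alpha,k}$ in absolute value, and \eqref{interp} follows.

Let $J$ act on $E(C^\alpha)$ in the variable $x$. If $d(x,y)<1/k$, then $D_j(\omega;x,y)\le ke^{\gamma j}$ outside an event of $\PP^t$-probability at most $b_k(t)$. Lemma \ref{trunc} and \eqref{interp} give
\[
\|(I-J)\hP^j\|_*\le C\Big(k^\alpha e^{\gamma\alpha j}+e^{c\alpha j}\int b_k\,dp+2^{-j}\Big).
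\]
Hence, for every fixed $l\ge0$,
\begin{equation}\label{step1}
\limsup_{\alpha\to0}\|(I-J)\hP^{n+l}\|_*\le Ce^{\gamma s}.
\end{equation}

\smallskip\noindent\emph{Step 2: discretization of $T$.}
Choose $l\ge1$ with $N^2\theta^{l/2}\le e^{\gamma s}$. We have
\[
J\hP^lJ\varphi(t,x)=\sum_{i,j}\chi_i(x)\,S_{ij}[\varphi(\cdot,x_j)](t),\qquad
S_{ij}\psi(t)=\EE^t[\chi_j(f^l_\omega(x_i))\psi(\omega_{l-1})].
\]
Replace each $S_{ij}$ by the operator given by Lemma \ref{dom}, which does not depend on $\alpha$. This defines a finite-rank operator $V$ on $E(C^\alpha)$. By \eqref{pu}, its norm is bounded independently of small $\alpha$, and
\begin{equation}\label{step2}
\int|(J\hP^lJ-V)\varphi|_\alpha\,dp\le CN^2\theta^{l/2}\le Ce^{\gamma s}\qquad\text{whenever }\sup_x|\varphi(\cdot,x)|\le1\text{ a.e.}
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Consider
\[
S=\hP^{n+l}-V\hP^n=(I-J)\hP^{n+l}+J\hP^l(I-J)\hP^n+(J\hP^lJ-V)\hP^n .
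\]
By \eqref{pu} and the stationarity of $p$, we have $\int|J\hP^l\varphi|_\alpha\,dp\le5\int|\varphi|_\alpha\,dp$. So \eqref{step1} controls the first two terms. Since $\hP^n$ does not increase the uniform norm, \eqref{step2} controls the third. Thus, for all small $\alpha$,
\[
\|S\|_*\le Ce^{\gamma s},\qquad\|S\|\le C',
\]
where $C'$ depends on $s$, $k$ and $l$ but not on $\alpha$. Choose $a$ with $C'\theta^a\le e^{\gamma s}$. The operators $\hP^{n+l+2a}$ and $\hP^aS\hP^a$ differ by a finite-rank operator. By Lemma \ref{sand}, $\|\hP^{n+l+2a}\|_\ess\le Ce^{\gamma s}$ for all small $\alpha$. Since $\alpha(n+l+2a)\to s$,
\[
\limsup_{\alpha\to0}\frac1\alpha\log r_\ess\big(\hP|_{E(C^\alpha)}\big)\le\gamma+\frac{\log C}{s}.
\]
Here $C$ does not depend on $s$. Letting $s\to\infty$ and then $\gamma\downarrow\lambda(f)$ proves \eqref{rate} and Theorem \ref{E}.\qed

\section{Sharpness: Proof of Theorems \ref{F} and \ref{G}}\label{s5}

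Both proofs bound the essential norm from below by means of test functions, as is customary for transfer operators (see, for instance, \cite{CI91}). We use the following elementary fact about an infinite sequence $(\varphi_i)$:
\begin{equation}\label{sep}
\text{if $\|\varphi_i\|\le b$ and $\|S\varphi_i-S\varphi_j\|\ge\delta$ for all $i\ne j$, then $\|S\|_\ess\ge\delta/(2b)$.}
\end{equation}

\subsection{Proof of Theorem \ref{F}}
We may assume $\lambda(f)>-\infty$. Fix $\gamma<\lambda(f)$ and let $N=\dim X$. Here $Lf^n_\omega(x)=\|Df^n_\omega(x)\|$. By Proposition \ref{LC}, Lemma \ref{corr} and Kingman's theorem, there is $(t,x)$ with $p(\{t\})>0$ such that $\frac1n\log\|Df^n_\omega(x)\|\to\lambda(f)$ for $\PP^t$-a.e.\ $\omega$.

Fix a large $n$. Some vector $v$ of an orthonormal basis at $x$ satisfies $\|Df^n_\omega(x)v\|\ge e^{\gamma n}$ with probability greater than $1/(2N)$. As $T$ is countable, this inequality holds on a finite union $W$ of cylinders of length $n$ with $\PP^t(W)\ge1/(2N)$. Let $\Gamma$ be the finite set $\{f^n_\omega(x):\omega\in W\}$, and let $L\ge1$ bound $\Lip(f^n_\omega)$ on $W$. For small $\rho>0$ put $y_\rho=\exp_x(\rho v/L)$ and
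\[
\varphi_\rho(z)=\min\{d(z,\Gamma),(2\rho-d(z,\Gamma))^+\}^\alpha .
\]
We regard $\varphi_\rho$ as a function on $T\times X$. Then $0\le\varphi_\rho\le\rho^\alpha$ and $\|\varphi_\rho\|\le2\|1\|_E$.

For small $\rho$ and $\omega\in W$, the distance from $f^n_\omega(y_\rho)$ to $\Gamma$ is attained at $f^n_\omega(x)$ and lies between $e^{\gamma n}\rho/(2L)$ and $\rho$. Therefore
\[
\hP^n\varphi_\rho(t,y_\rho)\ge\frac{e^{\alpha\gamma n}}{4N}\,d(x,y_\rho)^\alpha,\qquad
\hP^n\varphi_\rho(t,x)\le\rho^\alpha\,\PP^t\{0<d(f^n_\omega(x),\Gamma)<2\rho\}=o(\rho^\alpha).
\]
Choose $\rho_i\downarrow0$ sufficiently fast. For $i<j$, evaluation at $x$ and $y_{\rho_i}$ shows that the H\"older seminorm of $\hP^n(\varphi_{\rho_i}-\varphi_{\rho_j})(t,\cdot)$ is at least $e^{\alpha\gamma n}/(5N)$. By \eqref{sep},
\[
\|\hP^n\|_\ess\ge\frac{\|1_{\{t\}}\|_E}{20N\|1\|_E}\,e^{\alpha\gamma n}.
\]
Take $n$th roots, and let $n\to\infty$ and $\gamma\uparrow\lambda(f)$. This proves the lower bound. The remaining assertions follow from it and Theorem \ref{E}.\qed

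\subsection{Proof of Theorem \ref{G}}
Let $H=\{-1,1\}^{\mathbb N}$ with coordinatewise multiplication and Haar measure $\nu$. The interval $[0,1]$ contains a Cantor set that is linearly independent over $\mathbb Q$ \cite{Myc64}. Let $w$ be a homeomorphism of $H$ onto such a set. The continuous map
\[
\Sigma_n:H^n\to[0,1],\qquad\Sigma_n(u^0,\dots,u^{n-1})=\sum_{j<n}2^{j-n}w(u^j),
\]
is injective, by linear independence and because distinct sets of powers of $2$ have distinct sums. Disjoint compact sets are separated by Lipschitz functions. So for each $k$ there is a Lipschitz function $\Psi_{n,k}:[0,1]\to[-1,1]$ with
\[
\Psi_{n,k}(\Sigma_n(u^0,\dots,u^{n-1}))=u^0_k\cdots u^{n-1}_k .
\]
Choose $\varepsilon_k\in(0,1]$ decreasing to $0$ with $\varepsilon_k\Lip(\Psi_{n,k})\le1$ for $1\le n\le k$. Equip $T=H\times H$ with the compact metric
\[
d_T((g,u),(g',u'))=\max_k\varepsilon_k1_{\{g_k\ne g'_k\}}+|w(u)-w(u')| ,
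\]
and put $w(g,u)=w(u)$. Let $Q((g,u),\cdot)$ be the law of $(gU,U)$, where $U$ has law $\nu$. Then $Q^2(t,\cdot)=\nu\times\nu=:p$ for all $t$, and
\[
\hP\varphi(g,u,x)=\int\varphi\Big(gU,U,\frac{x+w(U)}2\Big)\,d\nu(U).
\]
With the sum metric on $T\times[0,1]$, both $Q$ and $\hP$ are averages of compositions with $1$-Lipschitz maps. So they are bounded on H\"older functions.

Fix $n\ge1$, and for $k\ge n$ put $\varphi_k(g,u,x)=\varepsilon_k^\alpha g_k\Psi_{n,k}(x)$. The choice of $\varepsilon_k$ gives $\|\varphi_k\|_{C^\alpha}\le5$. Starting from $(g,u,0)$, we have
\[
Z_n=\big(gU^0\cdots U^{n-1},\,U^{n-1},\,\Sigma_n(U^0,\dots,U^{n-1})\big)
\]
with independent $U^j$ of law $\nu$. Hence $\hP^n\varphi_k(g,u,0)=\varepsilon_k^\alpha g_k$. Changing the sign of $g_k$ moves the point $(g,u,0)$ by $\varepsilon_k$. For $j\ne k$, $j\ge n$, it changes $\hP^n(\varphi_k-\varphi_j)$ by $2\varepsilon_k^\alpha$. Thus $\|\hP^n\varphi_k-\hP^n\varphi_j\|_{C^\alpha}\ge2$. By \eqref{sep}, $\|\hP^n\|_\ess\ge1/5$ for every $n$, so $\hP$ is not quasi-compact.\qed

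\begin{thebibliography}{BMNNT}

\bibitem[BM24]{BM24} P. G. Barrientos and D. Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem[BM26]{BM26} P. G. Barrientos and D. Malicet, \emph{Limit theorems for random matrix products with a simple top Lyapunov exponent}, arXiv:2610.12678.

\bibitem[BMNNT]{BMNNT} P. G. Barrientos, D. Malicet, F. Nakamura, Y. Nakano and H. Toyokawa, \emph{Finitude of physical measures for Markovian random maps}, arXiv:2507.12736.

\bibitem[BNNT]{BNNT} P. G. Barrientos, F. Nakamura, Y. Nakano and H. Toyokawa, \emph{Finitude of physical measures for random maps}, arXiv:2209.08714.

\bibitem[BNM26]{BNM26} P. G. Barrientos, I. Nisoli and D. Malicet, \emph{(co)Quasi-irreducible and (co)expanding random maps}, arXiv:2608.18372.

\bibitem[Bou88]{Bou88} P. Bougerol, \emph{Th\'eor\`emes limite pour les syst\`emes lin\'eaires \`a coefficients markoviens}, Probab. Theory Related Fields 78 (1988), 193--221.

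\bibitem[Bre60]{Bre60} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

\bibitem[CI91]{CI91} P. Collet and S. Isola, \emph{On the essential spectrum of the transfer operator for expanding Markov maps}, Comm. Math. Phys. 139 (1991), 551--557.

\bibitem[Cra91]{Cra91} H. Crauel, \emph{Markov measures for random dynamical systems}, Stochastics Stochastics Rep. 37 (1991), 153--173.

\bibitem[DK]{DK} P. Duarte and S. Klein, \emph{Large deviation type estimates for random cocycles}, arXiv:1507.02969.

\bibitem[FK83]{FK83} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983), 12--32.

\bibitem[LeP82]{LeP82} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem[Mal17]{Mal17} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

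\bibitem[Mar93]{Mar93} J. Mart\'{\i}nez, \emph{The essential spectral radius of dominated positive operators}, Proc. Amer. Math. Soc. 118 (1993), 419--426.

\bibitem[Mat]{Mat} E. Matias, \emph{Markovian random iterations of maps}, arXiv:1905.09981.

\bibitem[Myc64]{Myc64} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\end{thebibliography}
\end{document}
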